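\documentclass[final]{siamltex}
\usepackage{amssymb,amsmath}

\newcommand{\pO}{{\partial\Omega}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\umin}{u_{\min}}
\DeclareMathOperator{\dv}{div}
\newtheorem{remark}{Remark}[section]

\title{A short duality proof of the sharp inclusion bounds for Dirichlet eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ be an $L^2$-normalized solution of $(\Delta+E)u=0$ in a bounded domain.
Barnett and Hassell proved that some Dirichlet eigenvalue lies within
$C\sqrt E\,\|u\|_{L^2(\pO)}$ of $E$, and that for the best choice of $u$ this is
optimal up to a constant. They did so by summing a boundary quasi-orthogonality
estimate over the whole spectrum. We show that no summation is needed: the
inclusion bound follows by applying the Rellich identity to one function, the
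Dirichlet solution of $(\Delta+E)w=u$. We obtain both sides of their estimate,
the existence of the best $u$, and their eigenfunction bound, on every bounded
Lipschitz domain and for all $E>1$. The same computation extends their sharp
constant for star-shaped domains from the plane to all dimensions.
\end{abstract}

\section{Introduction and main results}
\label{s:intro}

The method of particular solutions \cite{FHM,BT} looks for eigenvalues of the
Laplacian by combining exact solutions of the Helmholtz equation so as to make
their boundary values small. An inclusion bound turns the remaining boundary
error into an interval that must contain an eigenvalue. Such bounds certify
numerical results, and are used in computer-assisted proofs \cite{GO}.

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded Lipschitz domain with
outward unit normal $\nn$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner
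product and norm of $L^2(\Omega)$, and $\langle\cdot,\cdot\rangle$ and
$\|\cdot\|_\partial$ for those of $L^2(\pO)$. The operator $-\Delta$ is
self-adjoint on
\[
\DD:=\{w\in H^1_0(\Omega):\Delta w\in L^2(\Omega)\}
\]
and has compact resolvent. Denote its eigenvalues by $0<E_1\le E_2\le\cdots$, its
orthonormal eigenfunctions by $\phi_j$, and its spectrum by $\sigma$. Put
$d=d(E,\sigma):=\min_j|E-E_j|$. If $u\ne0$ solves $(\Delta+E)u=0$ in $\Omega$ with
boundary data $U\in L^2(\pO)$ (in the sense recalled in Section~\ref{s:green}),
its \emph{tension} is
\[
t[u]:=\|U\|_\partial/\|u\| .
\]

Moler--Payne \cite{MP} proved that $d\le CE\,t[u]$. Barnett \cite{B} replaced $E$
by $\sqrt E$ in an unquantified neighborhood of $\sigma$. The sharp statement is
the main theorem of Barnett--Hassell \cite[Thm.~1.1]{BH}, and our purpose is to
give a short proof of it.

\begin{theorem}\label{t:main}
Let $\Omega$ be a bounded Lipschitz domain. There are $C,c>0$, depending only on
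$\Omega$, with the following properties for every $E>1$. Each non-trivial
solution of $(\Delta+E)u=0$ satisfies
\begin{equation}\label{e:upper}
d(E,\sigma)\le C\sqrt E\,t[u].
\end{equation}
Among these solutions there is one, $\umin$, of least tension, and
\begin{equation}\label{e:both}
c\sqrt E\,t[\umin]\le d(E,\sigma)\le C\sqrt E\,t[\umin].
\end{equation}
\end{theorem}

The companion bound for eigenfunctions \cite[Thm.~1.2]{BH} has the same proof.

\begin{theorem}\label{t:efn}
Let $\Omega$ be as above and $E>1$. Let $E_j$ be an eigenvalue closest to $E$, and
$E_k$ a closest one among those different from $E_j$. If $(\Delta+E)u=0$ and
$\|u\|=1$, then the orthogonal projection $\hat u_j$ of $u$ onto the
$E_j$-eigenspace satisfies
\[
\|u-\hat u_j\|\le C\,\frac{\sqrt E\,t[u]}{|E-E_k|},
\]
where $C$ depends only on $\Omega$.
\end{theorem}

\begin{remark}
In \cite{BH} the domain is assumed to be piecewise smooth and of unit volume as
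well as Lipschitz. We use neither extra assumption.
\end{remark}

The proof in \cite{BH} expands the Poisson operator in eigenfunctions to get
\[
t[\umin]^{-2}=\Bigl\|\sum_j\frac{\psi_j\langle\psi_j,\cdot\rangle}{(E-E_j)^2}\Bigr\|,
\qquad \psi_j:=\partial_n\phi_j .
\]
This series is not absolutely convergent. To control it, a quasi-orthogonality
theorem is first proved for the $\psi_j$ in a spectral window of width $\sqrt E$.
The series is then split into near, far and tail parts. The far part is summed
over windows, and the tail over dyadic blocks of windows. The later treatments
known to us, \cite[Sec.~3]{BH2} and \cite[Sec.~2.2]{GO}, take the same route.

We dispense with the series, the quasi-orthogonality theorem and the splitting.
Given $u$, solve $(\Delta+E)w=u$ with $w\in\DD$, so that $\|w\|\le\|u\|/d$.
Green's formula and the Rellich identity give
\begin{equation}\label{e:idea}
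\|u\|^2=\langle U,\partial_nw\rangle,\qquad
\|\partial_nw\|_\partial\le K\bigl(\sqrt E\,\|w\|+\|u\|\bigr).
\end{equation}
Hence $d\le K(\sqrt E+d)\,t[u]$, which is \eqref{e:upper} because $d=O(\sqrt E)$.

The tools are classical. Treating $L^2$ Dirichlet data by duality and a Rellich
identity is the method of Ne\v cas \cite{N}. It was applied to the wave equation
by Lasiecka--Lions--Triggiani \cite{LLT}, and Monk--Wang \cite{MW} used duality to
control Helmholtz trial functions under impedance conditions. The inequality in
\eqref{e:idea} is a form of the normal derivative bound known for eigenfunctions
\cite{R,HT}, spectral clusters \cite{BH,Xu} and quasimodes \cite[Sec.~2]{BH2}. Our
contribution is the observation that, with the residual kept on the right, it can
be applied directly to $(\Delta+E)^{-1}u$ and already gives the sharp power of $E$.

Section~\ref{s:rellich} proves the inequality in \eqref{e:idea},
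Section~\ref{s:green} recalls Green's formula, and Section~\ref{s:proof} proves
both theorems. Sections~\ref{s:star} and~\ref{s:const}, on star-shaped domains and
constants, are supplements. Two standard constructions are given in the
appendices. Apart from textbook facts, we quote only the validity of the Rellich
identity on Lipschitz domains, which does not involve $E$ and is also quoted in
\cite{BH}. Functions are real except in Appendix~\ref{a:gap}; for complex $u$,
treat the real and imaginary parts separately and add the squared norms.

\section{A bound on normal derivatives}
\label{s:rellich}

For $w\in\DD$ the normal derivative is defined by
$\langle v,\partial_nw\rangle=(\nabla v,\nabla w)+(v,\Delta w)$ for
$v\in H^1(\Omega)$. It belongs to $L^2(\pO)$, and for each smooth vector field
$\av$ on $\mathbb R^n$, with Jacobian matrix $D\av$, the Rellich identity holds:
\begin{equation}\label{e:rel0}
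\int_\pO(\av\cdot\nn)(\partial_nw)^2=\int_\Omega\Bigl[2(\av\cdot\nabla w)\Delta w
+2\nabla w\cdot(D\av)\nabla w-(\dv\av)|\nabla w|^2\Bigr].
\end{equation}
For smooth $w$ this is the divergence theorem for
$2(\av\cdot\nabla w)\nabla w-|\nabla w|^2\av$, since $\nabla w=(\partial_nw)\nn$
on $\pO$. For arbitrary $w\in\DD$ on a bounded Lipschitz domain, the square
integrability is due to Ne\v cas (see \cite[Thm.~4.24]{McL}), and the identity is
proved by Ancona \cite{A}.

Put $g:=(\Delta+E)w$. Adding $0=E\int_\Omega\dv(w^2\av)$ to \eqref{e:rel0} gives
\begin{equation}\label{e:rel}
\int_\pO(\av\cdot\nn)(\partial_nw)^2=\int_\Omega\Bigl[2g\,\av\cdot\nabla w
+2\nabla w\cdot(D\av)\nabla w+(\dv\av)\bigl(Ew^2-|\nabla w|^2\bigr)\Bigr].
\end{equation}
Pairing $g$ with $w$ gives
\begin{equation}\label{e:energy}
\|\nabla w\|^2=E\|w\|^2-(g,w).
\end{equation}

\begin{lemma}\label{l:trace}
There is a constant $K$, depending only on $\Omega$, such that
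\[
\|\partial_nw\|_\partial\le K\bigl(\sqrt E\,\|w\|+\|(\Delta+E)w\|\bigr)
\qquad\mbox{for all } w\in\DD,\ E\ge1 .
\]
\end{lemma}

\begin{proof}
Fix $\av$ with $\av\cdot\nn\ge1$ a.e.\ on $\pO$ (Appendix~\ref{a:field}), and let
$M:=\sqrt E\|w\|+\|g\|$. By \eqref{e:energy}, $\|\nabla w\|\le M$. The integrand
on the right of \eqref{e:rel} is a quadratic form in $g$, $\sqrt E\,w$ and
$\nabla w$, each of which has norm at most $M$. Its coefficients are bounded and
independent of $E$. By Cauchy--Schwarz, $\|\partial_nw\|_\partial^2\le K^2M^2$.
\end{proof}

\section{Boundary data and Green's formula}
\label{s:green}

As usual for $L^2$ data, we say that $u\in L^2(\Omega)$ solves $(\Delta+E)u=0$
with boundary data $U\in L^2(\pO)$ when Green's formula holds:
\begin{equation}\label{e:green}
\bigl(u,(\Delta+E)w\bigr)=\langle U,\partial_nw\rangle
\qquad\mbox{for all } w\in\DD .
\end{equation}
A solution is always taken together with its data. Choosing
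$w\in C_c^\infty(\Omega)$ shows that $u$ satisfies the equation in distributions,
so $u\in C^\infty(\Omega)$.

\begin{remark}
This is the class of solutions used in \cite{BH}. For $w=\phi_j$, formula
\eqref{e:green} reads $(E-E_j)(u,\phi_j)=\langle U,\psi_j\rangle$, the relation
from which \cite[Sec.~3]{BH} starts. Conversely these relations imply
\eqref{e:green}, because the $\phi_j$ span a dense subspace of $\DD$ in the graph
norm, in which $\partial_n$ is continuous by Lemma~\ref{l:trace}.
\end{remark}

\begin{remark}
Solutions in $H^1(\Omega)$ satisfy \eqref{e:green}, with $U$ the trace, by the
definition of $\partial_nw$. Solutions in $C(\overline\Omega)$ satisfy it too.
Indeed, write $u=h+v$, with $h$ the harmonic extension of $U$ and $v\in\DD$. Then
$(v,\Delta w)=(\Delta v,w)=-E(u,w)$. Also
$(h,\Delta w)=\langle U,\partial_nw\rangle$, by the $H^1$ case, uniform
approximation of $U$ by smooth functions, and the maximum principle.
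\end{remark}

\section{Proof of Theorems~\ref{t:main} and \ref{t:efn}}
\label{s:proof}

Let $E_j$ be an eigenvalue closest to $E>1$. A cut-off plane wave
(Appendix~\ref{a:gap}) gives a constant $G>0$, depending only on $\Omega$, with
\begin{equation}\label{e:gap}
d\le G\sqrt E,\qquad\mbox{and hence}\qquad
\bigl|\sqrt E-\sqrt{E_j}\bigr|\le d/\sqrt E\le G .
\end{equation}

\emph{Proof of Theorem~\ref{t:main}.}
If $E\in\sigma$, then $d=0$ and an eigenfunction has zero tension, so all the
claims hold. Assume $E\notin\sigma$, and define
\[
B:L^2(\Omega)\to L^2(\pO),\qquad Bg:=\partial_n(\Delta+E)^{-1}g ,
\]
where the inverse takes values in $\DD$ and has norm $1/d$ on $L^2(\Omega)$.
Formula \eqref{e:green} says exactly that $u=B^*U$.

\emph{Upper bound.} By Lemma~\ref{l:trace} and \eqref{e:gap},
\begin{equation}\label{e:B}
\frac1{t[u]}\le\|B\|\le K\Bigl(\frac{\sqrt E}{d}+1\Bigr)\le K(1+G)\frac{\sqrt E}{d}.
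\end{equation}
This proves \eqref{e:upper}.

\emph{Lower bound.} Let $R:=\sup_\Omega|\xx|$. Taking $\av=\xx$ and $w=\phi_j$ in
\eqref{e:rel}, at energy $E_j$, gives Rellich's formula
\begin{equation}\label{e:rellich}
\int_\pO(\xx\cdot\nn)\psi_j^2=2E_j .
\end{equation}
Thus $\|\psi_j\|_\partial^2\ge2E_j/R$. By \eqref{e:gap},
$\sqrt E\le(1+G/\sqrt{E_1})\sqrt{E_j}$. Therefore
\begin{equation}\label{e:Blow}
\|B\|\ge\|B\phi_j\|_\partial=\frac{\|\psi_j\|_\partial}{d}\ge c\,\frac{\sqrt E}{d},
\qquad c:=\frac{\sqrt{2/R}}{1+G/\sqrt{E_1}} .
\end{equation}

\emph{The minimizer.} Suppose $g_m\to0$ weakly. Then $g_m$ is bounded, and
$w_m:=(\Delta+E)^{-1}g_m\to0$ in $L^2(\Omega)$ because the resolvent is compact.
So $\|\nabla w_m\|\to0$ by \eqref{e:energy}, and $\|Bg_m\|_\partial\to0$ by
\eqref{e:rel} with $\av\cdot\nn\ge1$. Hence $B$ is compact, and $B^*$ attains its
norm at some unit vector $U$. The solution $\umin:=B^*U$ has the least possible
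tension, $1/\|B\|$. Now \eqref{e:B} and \eqref{e:Blow} give \eqref{e:both}.
\hfill$\square$

\medskip
\emph{Proof of Theorem~\ref{t:efn}.}
Put $\delta:=|E-E_k|>0$ and $g:=u-\hat u_j$. Since $g$ is orthogonal to the
$E_j$-eigenspace, there is $w\in\DD$ with $(\Delta+E)w=g$ and
$\|w\|\le\|g\|/\delta$, even if $E=E_j$. By \eqref{e:green} and
Lemma~\ref{l:trace},
\[
\|g\|^2=(u,g)=\langle U,\partial_nw\rangle
\le K\,\frac{\sqrt E+\delta}{\delta}\;t[u]\,\|g\| .
\]
By \eqref{e:gap} at energy $(\sqrt E+3G)^2$, some eigenvalue has its square root
in $[\sqrt E+2G,\sqrt E+4G]$. It differs from $E_j$, since
$\sqrt{E_j}\le\sqrt E+G$. So $\delta\le8G\sqrt E+16G^2$, and
$\sqrt E+\delta\le(1+4G)^2\sqrt E$. The theorem follows with $C=K(1+4G)^2$.
\hfill$\square$

\section{Star-shaped domains in any dimension}
\label{s:star}

Suppose that $\xx\cdot\nn\ge\rho>0$ a.e.\ on $\pO$. As in \cite[Sec.~5]{BH},
define the weighted tension $t_s[u]:=\|(\xx\cdot\nn)^{-1/2}U\|_\partial/\|u\|$.

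\begin{theorem}\label{t:star}
Let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain of this kind, and
let $E>1$. If $u$ is a non-trivial solution of $(\Delta+E)u=0$ and $\tau:=t_s[u]$
satisfies $R\tau^2<\sqrt E$, then
\begin{equation}\label{e:star}
d(E,\sigma)\le\frac{\sqrt{2E}\,\tau+(2R\sqrt E+n-2)\,\tau^2}{1-R\tau^2/\sqrt E}.
\end{equation}
Moreover $\sqrt{2E_j}\,\min_ut_s[u]\le d(E,\sigma)$, where $E_j$ is an eigenvalue
closest to $E$.
\end{theorem}

\begin{remark}
The last inequality shows that the leading coefficient $\sqrt{2E}$ is optimal.
For $n=2$ the theorem and \eqref{e:gap} imply \cite[Thm.~5.1]{BH}, with
$c_1=\sqrt2R$, $c_2=R$ and $c_3=G$. The proof there uses pairwise
quasi-orthogonality, the Cotlar--Stein lemma and the remainder in Weyl's law.
\end{remark}

\begin{proof}
We may assume $E\notin\sigma$ and $\|u\|=1$. Let $w:=(\Delta+E)^{-1}u$. Then
$\|w\|\le1/d$, and \eqref{e:energy} gives
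$\|\nabla w\|\le\sqrt{E+d}/d\le\sqrt E/d+1/(2\sqrt E)$. Set
$\beta:=2R\sqrt E+n-2$. By \eqref{e:rel} with $\av=\xx$, and \eqref{e:energy},
\[
\int_\pO(\xx\cdot\nn)(\partial_nw)^2
=2E\|w\|^2+2(u,\xx\cdot\nabla w)+(n-2)(u,w)
\le\frac{2E}{d^2}+\frac\beta d+\frac R{\sqrt E}.
\]
Since $\langle U,\partial_nw\rangle=1$, the left side is at least $\tau^{-2}$ by
Cauchy--Schwarz. With $\gamma:=1-R\tau^2/\sqrt E\in(0,1]$ we obtain
$\gamma d^2\le\beta\tau^2d+2E\tau^2$. Thus
$d\le\beta\tau^2/\gamma+\tau\sqrt{2E/\gamma}$, which implies \eqref{e:star}.

The operator $B_s:=(\xx\cdot\nn)^{1/2}B$ is compact, and
$u=B_s^*\bigl((\xx\cdot\nn)^{-1/2}U\bigr)$, so $\min_ut_s[u]=1/\|B_s\|$. By
\eqref{e:rellich}, $\|B_s\|\ge\|B_s\phi_j\|_\partial=\sqrt{2E_j}/d$.
\end{proof}

\section{Explicit constants}
\label{s:const}

The proof of Lemma~\ref{l:trace} allows
\[
K^2=2\Bigl(\sup_\Omega|\av|+\sup_\Omega\|D\av\|_2+\sup_\Omega|\dv\av|\Bigr),
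\]
where $\|\cdot\|_2$ is the matrix operator norm. On a star-shaped domain,
$\av=\xx/\rho$ gives $K^2=2(R+n+1)/\rho$. For small tension $G$ is not needed,
since the first two inequalities in \eqref{e:B} yield
\[
d(E,\sigma)\le\frac{K\sqrt E\,t[u]}{1-K\,t[u]}\qquad\mbox{whenever } K\,t[u]<1 .
\]

\section{Conclusions}

The least tension at energy $E$ is the reciprocal of the norm of
$\partial_n(\Delta+E)^{-1}$. The Rellich identity bounds this norm from above
when used with an outgoing vector field, and from below when used with $\xx$.
Boundary quasi-orthogonality remains of interest in itself, but the inclusion
bounds do not depend on it. We have not treated the Neumann problem, whose sharp
bounds \cite{BHT} involve a frequency-dependent boundary norm.

\appendix

\section{An outgoing vector field}
\label{a:field}

This construction is standard, and appears also in \cite[App.~A]{BH}. Cover $\pO$
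by finitely many open sets in each of which $\Omega$ lies below a graph, with
Lipschitz constant at most $L$, relative to some unit vector $\mathbf e_i$. On
that part of the boundary $\mathbf e_i\cdot\nn\ge(1+L^2)^{-1/2}$ a.e. Take smooth
$\eta_i\ge0$, compactly supported in these sets, with $\sum_i\eta_i=1$ on $\pO$.
Then $\av:=(1+L^2)^{1/2}\sum_i\eta_i\mathbf e_i$ has $\av\cdot\nn\ge1$ a.e.

\section{Proof of \eqref{e:gap}}
\label{a:gap}

We use the usual quasimode; compare \cite[App.~B]{BH}. Fix
$\chi\in C_c^\infty(\Omega)$ with $\|\chi\|=1$, and let
$v:=\chi e^{i\sqrt E\,x_1}$. For $E\ge1$ the spectral theorem gives
\[
d\le\|(\Delta+E)v\|=\|\Delta\chi+2i\sqrt E\,\partial_1\chi\|\le G\sqrt E,
\qquad G:=\|\Delta\chi\|+2\|\partial_1\chi\| .
\]

\end{document}
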